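\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\hb}{\hat\beta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\intO}{\int_\Omega}
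\newcommand{\intB}{\int_{\partial\Omega}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}

\title{A Cahn--Hilliard--Brinkman model for tumour growth with chemotaxis: general potentials, regularity and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tumour growth model of Ebenbeck and Garcke couples a Cahn--Hilliard equation and a parabolic nutrient equation to a Brinkman flow which may cross the boundary. Its existence theory requires a potential of quadratic growth unless the source term damps the chemical potential uniformly. Keeping the original boundary conditions, we replace this requirement by a one-sided compatibility condition between sources and potential. We obtain global weak solutions for polynomial potentials of any degree and for the logarithmic and double obstacle potentials. We also show that every weak solution satisfies the energy identity. For constant mobilities and potentials of growth at most six, every weak solution is bounded for positive times, and weak solutions are unique in three dimensions if the initial data lie in $H^2_N\times L^q$ with $q>4$. An example with blow-up shows that the compatibility condition cannot be omitted.
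\end{abstract}

\noindent{\bf AMS-Classification:} 35K35, 35Q92, 35A02, 35B65, 35D30, 76D07

\section{Introduction}
Diffuse interface models treat a tumour and its host tissue as two phases of a mixture. Adhesion is described by a Ginzburg--Landau energy, growth is regulated by a nutrient, and the production of volume sets the mixture in motion, see \cite{GLSS,HZO}. Ebenbeck and Garcke \cite{EG} proposed a model of this kind with a Brinkman law for the velocity and a traction-free boundary, so that the volume source may depend on the solution.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain with outer unit normal $\bn$, let $T>0$, and put $Q\coloneqq\Omega\times(0,T)$, $\Sigma\coloneqq\pa\Omega\times(0,T)$. The model consists of the equations
\begin{subequations}\label{model}
\begin{align}
\Div\bv&=\Gamma_\bv(\vp,\sigma),\\
-\Div \mathbf T(\bv,p)+\nu\bv&=\mu\na\vp+N_\sigma\na\sigma\eqqcolon\bF,\\
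\pa_t\vp+\Div(\vp\bv)&=\Div(m(\vp)\na\mu)+\Gamma_\vp(\vp,\sigma,\mu),\\
\mu&=\psi'(\vp)-\Delta\vp-\chi\sigma,\\
\pa_t\sigma+\Div(\sigma\bv)&=\Div(n(\vp)\na N_\sigma)-\Gamma_\sigma(\vp,\sigma,\mu)
\end{align}
\end{subequations}
in $Q$. The unknowns are the phase field $\vp$, its chemical potential $\mu$, the nutrient concentration $\sigma$, the velocity $\bv$ and the pressure $p$. With $D\bv\coloneqq\frac12(\na\bv+\na\bv^T)$, the stress tensor and the nutrient energy are
\begin{gather*}
\mathbf T(\bv,p)=2\eta(\vp)D\bv+(\lambda(\vp)\Div\bv-p)\mathbf I,\\
N(\vp,\sigma)=\tfrac12\sigma^2+\chi\sigma(1-\vp),\qquad N_\sigma=\sigma+\chi(1-\vp).
\end{gather*}
The boundary and initial conditions read
\begin{subequations}\label{bic}
\begin{alignat}{2}
\pa_\bn\vp=\pa_\bn\mu=0,\quad n(\vp)\pa_\bn\sigma=b(\sigma_\infty-\sigma),\quad \mathbf T(\bv,p)\bn&=\mathbf 0&&\quad\text{on }\Sigma,\\
\vp(0)=\vp_0,\quad\sigma(0)&=\sigma_0&&\quad\text{in }\Omega,
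\end{alignat}
\end{subequations}
and the free energy is
\[
E(\vp,\sigma)=\intO\tfrac12|\na\vp|^2+\psi(\vp)+N(\vp,\sigma).
\]
The system in \cite{EG} contains parameters $\epsilon,\chi_\sigma>0$ and $\chi_\vp\ge0$. It takes the above form, with $\chi=\chi_\vp/\sqrt{\epsilon\chi_\sigma}$, after replacing $(\sigma,\mu,p,\psi)$ by $(\sqrt{\chi_\sigma/\epsilon}\,\sigma,\mu/\epsilon,p/\epsilon,\psi/\epsilon^2)$ and rescaling coefficients, sources and data. Hence no generality is lost.

\subsection{Modelling aspects and comparison with other results}
We describe the known results and the ideas behind the new ones.
\begin{itemize}
\item The usual potentials are the quartic $\frac14(s^2-1)^2$, the logarithmic and the double obstacle potential. The usual sources are linear kinetics, $\Gamma_\vp=(P\sigma-A)h(\vp)$, see \cite{GLSS}, and the reaction law $\Gamma_\vp=\Gamma_\sigma=P(\vp)(N_\sigma-\mu)$, where $P\geq0$ vanishes in the healthy tissue, see \cite{HZO}. The existence theorem of \cite{EG} asks either that $\psi''$ is bounded, or that $-\pa_\mu\Gamma_\vp$ is uniformly positive and $\psi$ grows with an exponent below six. It therefore covers no combination of these potentials with these sources. Knopf and Signori \cite{KS} extended the theorem to several phases and to the Darcy limit, again for regular potentials. A variant with degenerate mobility is analysed in \cite{EGN}.

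\item More general potentials have been reached by changing the problem. Colli, Gilardi, Signori and Sprekels \cite{CGSS} admit all three potentials, but impose a Dirichlet condition on $\mu$, which removes the need to estimate its mean value. For a quasi-static nutrient without convection and active transport, growth up to order six is treated in \cite{EG2}, and singular potentials are treated by Ebenbeck and Lam \cite{EL}. For the system without flow we refer to \cite{FGR,GL,GY}.

Theorem \ref{thm:ex} concerns the unchanged problem \eqref{model}, \eqref{bic}. We derive the energy estimate without using the mean value of $\mu$. For singular potentials, the sign condition at $\pm1$ comes from \cite{EL}. The strategy of excluding pure states in the limit before estimating the mean value is that of \cite{GLS,EL}.

\item Uniqueness in three dimensions is known for the quasi-static variant \cite{EG2}. For a related Navier--Stokes model with solenoidal flow and impermeable walls, two-dimensional well-posedness is shown in \cite{HW}. For the Brinkman model with a parabolic nutrient, the authors of \cite{CGSS} remark that uniqueness of weak solutions is not to be expected, because $\sigma$ and $\bv$ have too little regularity. We are not aware of an earlier uniqueness theorem in the full class of weak solutions of \eqref{model}, \eqref{bic} for $d=3$. (The thesis \cite{Eb} is also devoted to these models; we were not able to compare with its full text.)

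\item The main obstacle is inflow. Testing the nutrient equation with $\sigma$ produces $\intB\sigma^2\,\bv\cdot\bn$, and for $d=3$ trace estimates do not make this term integrable in time. We use that the force $\sigma\na\sigma$ acts on solenoidal fields as the boundary traction $\frac12\sigma^2\bn$. This has two consequences. First, $\sigma^2|\bv|\in L^1(\Sigma)$ for every weak solution. Second, the flow generated by large values of $|\sigma|$ has a favourable sign in a truncated $L^q$-estimate. These facts lead to Theorems \ref{thm:en} and \ref{thm:reg}.

\item Some restrictions remain. As in \cite{EG}, $\Gamma_\bv$ is bounded. For the quartic potential, linear kinetics are covered if proliferation saturates for large $|\sigma|$, or if $h$ is cut off outside the physical range, but not without such a modification. We do not prove uniqueness for singular potentials, for variable mobilities, or for initial data which merely have finite energy.
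\end{itemize}

\subsection{Notation and preliminaries}
We write $L^r$, $W^{k,r}$, $H^k$ for the spaces on $\Omega$, use bold letters for vector fields, and abbreviate $\norm\cdot\coloneqq\norm\cdot_{L^2}$ and $L^r(X)\coloneqq L^r(0,T;X)$. The pairing between $(H^1)^*$ and $H^1$ is $\langle\cdot,\cdot\rangle$, and $f_\Omega$ is the mean value of $f$. Measures are omitted from integrals. We set
\begin{gather*}
H^2_N\coloneqq\{f\in H^2:\pa_\bn f=0\},\qquad \bV\coloneqq\{\bw\in\bH^1:\Div\bw=0\},\\
a_\vp(\bv,\bw)\coloneqq\intO2\eta(\vp)D\bv:D\bw+\nu\bv\cdot\bw .
\end{gather*}
Fields in $\bV$ satisfy no boundary condition. Under the assumptions below, Korn's inequality shows that $a_\vp$ is coercive on $\bH^1$, uniformly in $\vp$.

Let $\pa\Omega$ be of class $C^{1,1}$. We use the embeddings $H^1\hookrightarrow L^6$ and $H^1\hookrightarrow L^4(\pa\Omega)$, the estimate $\norm{\na f}_{\bH^1}\le C\norm{\Delta f}$ on $H^2_N$, and
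\begin{equation}\label{interp}
\norm f_{L^3}^2+\norm f_{L^2(\pa\Omega)}^2\le C\norm f\norm f_{H^1},\qquad \norm f_{L^\infty}^2\le C\norm f_{H^1}\norm f_{H^2}.
\end{equation}
For $f,\zeta\in H^1$ and $\bw\in\bH^1$, integration by parts gives
\begin{equation}\label{transport}
\begin{aligned}
\Big|\intO\zeta\,\bw\cdot\na f\Big|&\le C\norm\bw_{\bH^1}\big(\norm f_{L^3}\norm\zeta_{H^1}+\norm{f\zeta}_{L^{4/3}(\pa\Omega)}\big)\\
&\le C\norm\bw_{\bH^1}\norm f^{1/2}\norm f_{H^1}^{1/2}\norm\zeta_{H^1}.
\end{aligned}
\end{equation}

\begin{lemma}[{\cite[Sec.~III.3]{Galdi}}]\label{lem:div}
Let $1<r<\infty$, $f\in L^r$ and $\mathbf a\in\mathbf W^{1-1/r,r}(\pa\Omega)$ with $\intO f=\intB\mathbf a\cdot\bn$. Then some $\bu\in\mathbf W^{1,r}$ satisfies $\Div\bu=f$, $\bu|_{\pa\Omega}=\mathbf a$ and
$\norm\bu_{\mathbf W^{1,r}}\le C(\norm f_{L^r}+\norm{\mathbf a}_{\mathbf W^{1-1/r,r}(\pa\Omega)})$.
\end{lemma}
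We denote by $\mathcal Bf$ such a field for $\mathbf a=|\pa\Omega|^{-1}(\intO f)\bn$. Since $\bn$ is Lipschitz, $\norm{\mathcal Bf}_{\mathbf W^{1,r}}\le C\norm f_{L^r}$.

\section{Main results}
\begin{assumptions}\label{ass}~
\begin{enumerate}
\item[(A1)] $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with $C^{1,1}$-boundary, $\nu>0$ and $\chi,b\ge0$.
\item[(A2)] The functions $m,n\in C^0(\R)$ and $\eta,\lambda\in C^2(\R)$ are bounded, and so are $\eta',\lambda'$. Moreover, $m,n,\eta$ have positive infima and $\lambda\ge0$.
\item[(A3)] $\Gamma_\bv\in C^1(\R^2)$ is bounded. For $i\in\{\vp,\sigma\}$ we have $\Gamma_i=\Lambda_i(\vp,\sigma)-\theta_i(\vp,\sigma)\mu$ with continuous functions satisfying
\[
|\Lambda_i(s,r)|\le R_0(1+|s|+|r|),\qquad|\theta_i|\le R_0,\qquad\theta_\vp\ge0 .
\]
\item[(A4)] Either $I=\R$ or $I=(-1,1)$, and $\psi=\hb+\hat\pi$. Here $\hb\colon\R\to[0,\infty]$ is convex and lower semicontinuous, $\hb(0)=0$, $\hb\in C^2(I)$, and $\hb=\infty$ outside $\bar I$. The function $\hat\pi\in C^2(\R)$ has a bounded second derivative. Furthermore,
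\begin{equation}\label{coerc}
\psi(s)\ge R_1s^2-R_2\quad\text{for all }s\in\R,\text{ with some }R_1>2\chi^2 .
\end{equation}
We write $\beta\coloneqq\pa\hb$ and $\pi\coloneqq\hat\pi'$.
\item[(A5)] $\sigma_\infty\in L^2(\Sigma)$, $\sigma_0\in L^2$, $\vp_0\in H^1$ and $\hb(\vp_0)\in L^1$.
\end{enumerate}
\end{assumptions}
Condition \eqref{coerc} is the smallness condition on $\epsilon$ from \cite{EG}. It holds automatically for superquadratic and for singular potentials. For $I=\R$, the next definition is that of \cite{EG}.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{model}, \eqref{bic} is a quintuple $(\vp,\sigma,\mu,\bv,p)$ with
\begin{gather*}
\vp\in L^\infty(H^1)\cap L^2(H^2_N)\cap H^1((H^1)^*),\qquad \sigma\in L^\infty(L^2)\cap L^2(H^1)\cap W^{1,4/3}((H^1)^*),\\
\mu\in L^2(H^1),\qquad\bv\in L^2(\bH^1),\qquad p\in L^{4/3}(L^2),
\end{gather*}
which attains the initial values, satisfies
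\[
\Div\bv=\Gamma_\bv,\qquad\xi\coloneqq\mu+\Delta\vp-\pi(\vp)+\chi\sigma\in\beta(\vp)\qquad\text{a.e. in }Q,
\]
and fulfils, for a.e.\ $t$ and all $\bw\in\bH^1$, $\zeta\in H^1$,
\begin{subequations}\label{weak}
\begin{align}
\intO\mathbf T(\bv,p):\na\bw+\nu\bv\cdot\bw&=\intO\bF\cdot\bw,\label{weak_v}\\
\langle\pa_t\vp,\zeta\rangle+\intO m(\vp)\na\mu\cdot\na\zeta&=\intO(\Gamma_\vp-\vp\Gamma_\bv-\bv\cdot\na\vp)\zeta,\label{weak_phi}\\
\langle\pa_t\sigma,\zeta\rangle+\intO n(\vp)\na N_\sigma\cdot\na\zeta&=-\intO(\Gamma_\sigma+\sigma\Gamma_\bv+\bv\cdot\na\sigma)\zeta+b\intB(\sigma_\infty-\sigma)\zeta.\label{weak_sigma}
\end{align}
\end{subequations}
\end{definition}

The factor multiplying $\mu$ in the energy balance is
\[
G(s,r)\coloneqq\Lambda_\vp(s,r)-s\Gamma_\bv(s,r)+\theta_\sigma(s,r)N_\sigma(s,r).
\]
It is continuous and grows at most linearly. In place of a growth bound on $\psi$, we consider the following conditions, with some constant $R_3$:
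\begin{alignat}{2}
|\beta(s)|^2&\le R_3(1+\beta'(s))(1+s^2+\hb(s))&\quad&\text{for }s\in I,\label{struct}\\
G(s,r)\xi-\tfrac12\theta_\vp(s,r)\xi^2&\le R_3(1+s^2+r^2+\hb(s))&&\text{for }s,r\in\R,\ \xi\in\beta(s).\label{compat}
\end{alignat}

\begin{theorem}[Existence]\label{thm:ex}
Let Assumptions \ref{ass} and one of the following conditions hold:
\begin{enumerate}
\item[\rm(B1)] $\inf\theta_\vp>0$;
\item[\rm(B2)] $I=\R$, and \eqref{struct}, \eqref{compat} are satisfied;
\item[\rm(B3)] $I=(-1,1)$, \eqref{struct}, \eqref{compat} are satisfied, $\theta_\vp=\theta_\sigma=0$, $(\vp_0)_\Omega\in I$, and $G(1,r)<0<G(-1,r)$ for all $r\in\R$.
\end{enumerate}
Then \eqref{model}, \eqref{bic} has a weak solution on $(0,T)$.
\end{theorem}

\begin{remark}\label{rem:ex}
\begin{enumerate}
\item[(i)] Potentials with bounded $\psi''$ fall under (B2) with $\hb=0$, and (B1) has no growth restriction. Hence the existence statement of \cite{EG} is included whenever $\psi''$ is bounded from below.
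\item[(ii)] Condition \eqref{struct} holds for polynomials of even degree with positive leading coefficient, for $\hb=\cosh-1$, and for the logarithmic and double obstacle potentials.
\item[(iii)] Let $\psi$ be such a polynomial of degree $l\ge4$. By Young's inequality, \eqref{compat} holds for $\Gamma_\vp=\Gamma_\sigma=P(\vp)(N_\sigma-\mu)$ with any bounded continuous $P\ge0$. It also holds if $\theta_\sigma=0$ and
\[
|\Lambda_\vp(s,r)|\le C\big(1+|s|+|r|^{2/l}+|r|(1+|s|)^{1-l/2}\big).
\]
In both cases $\Gamma_\bv$ is only subject to (A3). The displayed bound is automatic under the relation $\Gamma_\bv=c\Gamma_\vp$, $c\neq0$, derived in \cite{GLSS}.
\item[(iv)] For the logarithmic and double obstacle potentials, (B3) admits the sources of \cite{EL} with saturated proliferation. On $[-1,1]\times\R$ these are $\Gamma_\vp=P(\sigma)(1-\vp^2)-A\vp$ and $\Gamma_\bv=c\Gamma_\vp$, where $P\in C^1(\R)$ is bounded, $A>0$ and $|c|<1$.
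\end{enumerate}
\end{remark}

The next two theorems apply to all weak solutions, however they are constructed.

\begin{theorem}[Energy identity]\label{thm:en}
Let Assumptions \ref{ass} hold. For every weak solution, $E(\vp,\sigma)$ is absolutely continuous on $[0,T]$, and for a.e.\ $t$
\begin{equation}\label{energy}
\begin{aligned}
&\ddt E+\intO\big(m|\na\mu|^2+n|\na N_\sigma|^2+\theta_\vp\mu^2\big)+a_\vp(\bv,\bv-\bu)\\
&\qquad=\intO\big(G(\vp,\sigma)\mu-(\Lambda_\sigma+\sigma\Gamma_\bv)N_\sigma-\bF\cdot\bu\big)+b\intB(\sigma_\infty-\sigma)N_\sigma,
\end{aligned}
\end{equation}
where $\bu\in\bH^1$ is any field with $\Div\bu=\Gamma_\bv(\vp(t),\sigma(t))$.
\end{theorem}

\begin{assumptions}~
\begin{enumerate}
\item[(C1)] The mobilities $m,n$ are constant, $\sigma_\infty\in L^\infty(\Sigma)$, $I=\R$, and $\psi\in C^3(\R)$ satisfies $|\psi'''(s)|\le C(1+|s|^3)$.
\item[(C2)] For every $f\in\{\Gamma_\bv,\Lambda_\vp,\Lambda_\sigma,\theta_\vp,\theta_\sigma\}$ and $R>0$ there is a constant $C_R$ such that
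\[
|f(s_1,r_1)-f(s_2,r_2)|\le C_R(1+|r_1|+|r_2|)(|s_1-s_2|+|r_1-r_2|)
\]
for all $s_1,s_2\in[-R,R]$ and $r_1,r_2\in\R$.
\end{enumerate}
\end{assumptions}

\begin{theorem}[Regularity and uniqueness]\label{thm:reg}
Let Assumptions \ref{ass} and {\rm(C1)} hold.
\begin{enumerate}
\item[\rm(i)] Every weak solution satisfies, for all $\tau\in(0,T)$,
\begin{gather*}
\vp\in L^\infty(\tau,T;H^2_N)\cap H^1(\tau,T;L^2),\qquad\mu\in L^\infty(\tau,T;L^2)\cap L^2(\tau,T;H^2_N),\\
\sigma\in L^\infty(\Omega\times(\tau,T)),\qquad\bv\in L^\infty(\tau,T;\bH^1).
\end{gather*}
If $\vp_0\in H^2_N$ and $\sigma_0\in L^\infty$, then $\tau=0$ is allowed.
\item[\rm(ii)] If in addition {\rm(C2)} holds, $\vp_0\in H^2_N$, and $\sigma_0\in L^q$ for some $q>4$, then there is at most one weak solution.
\end{enumerate}
\end{theorem}

Together, Theorems \ref{thm:ex} and \ref{thm:reg} give a unique global solution in three dimensions for the quartic potential, with variable viscosities and without any smallness condition. They also show that a condition such as \eqref{compat} is needed.

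\begin{corollary}\label{cor}
Let $\psi(s)=\frac14(s^2-1)^2$. For every $T>0$ there are sources and constant initial data satisfying Assumptions \ref{ass} for which no weak solution exists on $(0,T)$.
\end{corollary}

\section{Energy identity}
In this section we fix a weak solution, on which the constants may depend.

\begin{lemma}\label{lem:hidden}
We have $\sigma^2|\bv|\in L^1(\Sigma)$.
\end{lemma}
\begin{proof}
For $\bw\in\bV$, equation \eqref{weak_v} and integration by parts yield
\begin{align*}
\frac12\intB\sigma^2\,\bw\cdot\bn&=a_\vp(\bv,\bw)-\intO\big(\mu\na\vp+\chi(1-\vp)\na\sigma\big)\cdot\bw\\
&\le C\big(\norm\bv_{\bH^1}+\norm\mu_{H^1}+\norm\sigma_{H^1}\big)\norm\bw_{\bH^1},
\end{align*}
where we used $\vp\in L^\infty(H^1)$. Let $c$ be the mean value of $|\bv|$ over $\pa\Omega$. Lemma \ref{lem:div} provides $\bw\in\bV$ with trace $(|\bv|-c)\bn$, and $\norm\bw_{\bH^1}+c\le C\norm\bv_{\bH^1}$. By \eqref{interp}, $\intB\sigma^2\le C\norm\sigma_{H^1}$. Therefore
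\[
\intB\sigma^2|\bv|\le C\big(\norm\bv_{\bH^1}+\norm\mu_{H^1}+\norm\sigma_{H^1}\big)\norm\bv_{\bH^1}\in L^1(0,T).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chain}
Let $H\in C^1(\R)$ have a Lipschitz continuous derivative. Then $\intO H(\sigma)$ is absolutely continuous on $[0,T]$, and $\ddt\intO H(\sigma)=\langle\pa_t\sigma,H'(\sigma)\rangle$ almost everywhere.
\end{lemma}
\begin{proof}
By \eqref{weak_sigma}, $\pa_t\sigma=f_1+f_2$ with $f_1\in L^2((H^1)^*)$ and $f_2=-\bv\cdot\na\sigma\in L^1(Q)$. For bounded $H'$ the assertion is familiar from the theory of renormalised solutions, cf.~\cite{Por}, and we recall the argument.

Extend $\sigma$ by reflection in time and mollify in time. We obtain $\sigma^k\to\sigma$ in $L^2(H^1)$ with $\pa_t\sigma^k=f_1^k+f_2^k$, where $f_i^k\to f_i$ in the above spaces. The classical chain rule for $\intO(\sqrt{1+(\sigma^k-\sigma^l)^2}-1)$ shows that this quantity tends to zero in $W^{1,1}(0,T)$ as $k,l\to\infty$. Hence $\sigma^k\to\sigma$ in $C^0([0,T];L^1)$. Moreover, $H'(\sigma^k)\to H'(\sigma)$ weakly in $L^2(H^1)$ and weakly-$*$ in $L^\infty(Q)$. For all $0\le t_1\le t_2\le T$ we deduce
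\begin{equation}\label{chain}
\intO H(\sigma(t_2))-\intO H(\sigma(t_1))=\int_{t_1}^{t_2}\Big(\langle f_1,H'(\sigma)\rangle-\intO H'(\sigma)\,\bv\cdot\na\sigma\Big).
\end{equation}

For general $H$, apply \eqref{chain} to $H_j$, where $H_j(0)=H(0)$ and $H_j'$ is the truncation of $H'$ at $\pm j$. Then $H_j'(\sigma)\to H'(\sigma)$ in $L^2(H^1)$, and $|H_j(r)|\le C(1+r^2)$ uniformly in $j$. For a.e.\ $t$ we have
\begin{equation}\label{conv_bdry}
\intO H'(\sigma)\,\bv\cdot\na\sigma=\intB H(\sigma)\,\bv\cdot\bn-\intO\Gamma_\bv H(\sigma),
\end{equation}
and likewise for $H_j$. By Lemma \ref{lem:hidden} and dominated convergence, the right-hand sides converge in $L^1(0,T)$ as $j\to\infty$. This proves \eqref{chain} for $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:en}]
The functional $\Phi(z)=\frac12\norm z_{H^1}^2+\intO\hb(z)$, extended by $\infty$, is convex and lower semicontinuous on the Hilbert space $(H^1)^*$. The function $-\Delta\vp+\vp+\xi=\mu+\vp-\pi(\vp)+\chi\sigma$ lies in $L^2(H^1)$, and its Riesz image belongs to $\pa\Phi(\vp)$. We apply the chain rule for convex functionals \cite[Lemme 3.3]{Brezis} to $\Phi$, and the usual one to $\intO(\hat\pi(\vp)-\frac12\vp^2)$. This gives absolute continuity and
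\[
\ddt\intO\big(\tfrac12|\na\vp|^2+\psi(\vp)\big)=\langle\pa_t\vp,\mu+\chi\sigma\rangle .
\]
Lemma \ref{lem:chain} gives $\ddt\frac12\norm\sigma^2=\langle\pa_t\sigma,\sigma\rangle$. Since $\vp\in L^4(H^1)$ and $\sigma\in L^2(H^1)$, mollification in time gives
$\ddt\intO\sigma(1-\vp)=\langle\pa_t\sigma,1-\vp\rangle-\langle\pa_t\vp,\sigma\rangle$.
Consequently, $\ddt E=\langle\pa_t\vp,\mu\rangle+\langle\pa_t\sigma,N_\sigma\rangle$.

We insert \eqref{weak_phi} and \eqref{weak_sigma}. The convection terms add up to $-\intO\bF\cdot\bv$. Choosing $\bw=\bv-\bu$ in \eqref{weak_v}, as in \cite{EG}, we get $\intO\bF\cdot\bv=a_\vp(\bv,\bv-\bu)+\intO\bF\cdot\bu$, and \eqref{energy} follows.
\end{proof}

\section{Approximation of the potential}
Our starting point is the quadratic case of the theorem of Ebenbeck and Garcke.

\begin{lemma}[{\cite[Thm.~2.3]{EG}}]\label{lem:EG}
Assume {\rm(A1)--(A3)}, $\sigma_\infty\in L^2(\Sigma)$, $\sigma_0\in L^2$ and $\vp_0\in H^1$. If $\psi\in C^2(\R)$ is non-negative, has a bounded second derivative and satisfies \eqref{coerc}, then a weak solution exists.
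\end{lemma}

For $\delta\in(0,1)$ let $J_\delta\coloneqq(\mathrm{id}+\delta\beta)^{-1}$, $\beta_\delta\coloneqq(\mathrm{id}-J_\delta)/\delta$ and $\hb_\delta(s)\coloneqq\int_0^s\beta_\delta$. We recall from \cite{Brezis} that
\begin{equation}\label{yosida}
\beta_\delta(s)\in\beta(J_\delta s),\qquad|J_\delta s|\le|s|,\qquad\hb_\delta(s)=\hb(J_\delta s)+\tfrac\delta2\beta_\delta(s)^2\le\hb(s).
\end{equation}
The Lipschitz function $\beta_\delta$ is $C^1$ away from at most two points. Its derivative equals $\beta'(J_\delta s)/(1+\delta\beta'(J_\delta s))$ if $J_\delta s\in I$, and $1/\delta$ otherwise.

If \eqref{struct} holds, then away from these points
\begin{equation}\label{struct_delta}
\beta_\delta(s)^2\le C(1+\beta_\delta'(s))(1+s^2+\hb_\delta(s))
\end{equation}
with $C$ independent of $\delta$. Indeed, if $J_\delta s\in I$ and $\delta\beta'(J_\delta s)\le1$, then $\beta'(J_\delta s)\le2\beta_\delta'(s)$, and we use \eqref{struct} at $J_\delta s$. Otherwise $\beta_\delta'(s)\ge1/(2\delta)$, and \eqref{yosida} gives $\beta_\delta^2\le4\beta_\delta'\hb_\delta$.

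Mollifying near the exceptional points, we find $r_\delta\in C_c(\R)$ with $\beta_\delta+r_\delta\in C^1(\R)$ and $\norm{r_\delta}_{L^\infty(\R)}+\norm{r_\delta}_{L^1(\R)}\le\delta$. Writing $e=s-J_\delta s$, we have
\[
\hb_\delta(s)+\hat\pi(s)\ge\psi(J_\delta s)+\frac{e^2}{2\delta}-C(1+|J_\delta s|+|e|)|e|.
\]
Fix $R_1'\in(2\chi^2,R_1)$. By \eqref{coerc} and Young's inequality, there is a constant $C_0$ such that for all small $\delta$
\begin{equation}\label{coerc_delta}
\psi_\delta(s)\coloneqq\hb_\delta(s)+\hat\pi(s)+\int_0^sr_\delta+C_0\ge R_1's^2 .
\end{equation}

To preserve \eqref{compat}, we also modify $\Gamma_\vp$. We set
\[
G_\delta(s,r)\coloneqq G(J_\delta s,r),\qquad\theta_\delta(s,r)\coloneqq\theta_\vp(J_\delta s,r),\qquad\Lambda_\delta\coloneqq\Lambda_\vp+G_\delta-G,
\]
and replace $(\psi,\Lambda_\vp,\theta_\vp)$ by $(\psi_\delta,\Lambda_\delta,\theta_\delta)$. Then (A3) holds uniformly in $\delta$, and $G$ is replaced by $G_\delta$. By \eqref{yosida}, condition \eqref{compat} implies
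\begin{equation}\label{compat_delta}
G_\delta(s,r)\beta_\delta(s)-\tfrac12\theta_\delta(s,r)\beta_\delta(s)^2\le R_3(1+s^2+r^2+\hb_\delta(s)).
\end{equation}
Lemma \ref{lem:EG} yields a weak solution $(\vp_\delta,\sigma_\delta,\mu_\delta,\bv_\delta,p_\delta)$ of the modified problem. By Theorem \ref{thm:en}, it satisfies the energy identity for the corresponding energy $E_\delta$.

\section{A priori estimates}
In this section the constants do not depend on $\delta$, and we drop the index on the solution until we take limits. With $\xi\coloneqq\beta_\delta(\vp)$ we have
\begin{equation}\label{mu_delta}
\mu-\xi=-\Delta\vp+\pi(\vp)+r_\delta(\vp)-\chi\sigma .
\end{equation}
We introduce
\[
\cE\coloneqq1+\norm\vp_{H^1}^2+\norm\sigma^2+\intO\hb_\delta(\vp),\qquad\cD\coloneqq\norm{\na\mu}^2+\norm{\na\sigma}^2+\norm\bv_{\bH^1}^2 .
\]
By \eqref{coerc_delta} and the quadratic growth of $\hat\pi$, we have $\cE\le C(E_\delta+C)$. The initial energies are bounded by (A5) and \eqref{yosida}.

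\subsection{Estimation of the potential terms}
We multiply \eqref{mu_delta} by $-\Delta\vp$ and integrate. After integrating by parts in all terms except the one containing $r_\delta$, we obtain
\begin{equation}\label{laplace}
\norm{\Delta\vp}^2+\intO\beta_\delta'(\vp)|\na\vp|^2\le g_\delta\norm{\na\vp}+C\delta^2,
\end{equation}
where $g_\delta\coloneqq C(\norm{\na\mu}+\norm{\na\sigma}+\norm{\na\vp})$. Hence, for every $\kappa>0$,
\begin{equation}\label{small}
\norm{\mu-\xi}^2+\intO\beta_\delta'(\vp)|\na\vp|^2\le\kappa\cD+C_\kappa\cE .
\end{equation}
We claim that
\begin{equation}\label{key}
\intO\big(G_\delta\mu-\theta_\delta\mu^2+C_1|\mu||\na\vp|\big)\le\kappa\cD+C_\kappa\cE-\tfrac12(\inf\theta_\vp)\norm\mu^2
\end{equation}
for any fixed $C_1$ and every $\kappa>0$. Under (B1), this is Young's inequality.

Otherwise $\inf\theta_\vp=0$, and \eqref{struct_delta}, \eqref{compat_delta} are available. From $\mu^2\ge\frac12\xi^2-(\mu-\xi)^2$ we get
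\[
\intO(G_\delta\mu-\theta_\delta\mu^2)\le\intO\big(G_\delta\xi-\tfrac12\theta_\delta\xi^2+G_\delta^2\big)+C\norm{\mu-\xi}^2\le C\cE+C\norm{\mu-\xi}^2 .
\]
Since $\na\vp=0$ a.e.\ on level sets of $\vp$, \eqref{struct_delta} gives
\[
|\xi||\na\vp|\le C(1+\beta_\delta'(\vp))|\na\vp|^2+C(1+\vp^2+\hb_\delta(\vp))\quad\text{a.e.}
\]
Together with $|\mu|\le|\xi|+|\mu-\xi|$ and \eqref{small}, this proves \eqref{key}.

\subsection{Energy inequality}
In \eqref{energy} we choose $\bu=\mathcal B\Gamma_\bv$, which is bounded in $\mathbf W^{1,4}\hookrightarrow\mathbf L^\infty$. By (A2) and Korn's inequality, there is $c>0$ with
\[
\intO\big(m|\na\mu|^2+n|\na N_\sigma|^2\big)+a_\vp(\bv,\bv-\bu)\ge c\cD-C\cE .
\]
The remaining terms containing $\mu$ are controlled by \eqref{key}. For the others, (A3) and \eqref{interp} give
\[
\intO\big(|\Lambda_\sigma+\sigma\Gamma_\bv|+|\bu||\na\sigma|\big)|N_\sigma|+b\intB|\sigma_\infty-\sigma||N_\sigma|\le\kappa\cD+C_\kappa\cE+C\norm{\sigma_\infty}_{L^2(\pa\Omega)}^2 .
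\]
We take $\kappa$ small and apply Gronwall's inequality. Using \eqref{laplace} afterwards, we arrive at
\begin{equation}\label{central}
\sup_{[0,T]}\cE+\int_0^T\big(\cD+\norm\vp_{H^2}^4+(\inf\theta_\vp)\norm\mu^2\big)\le C .
\end{equation}

\subsection{Estimation of the time derivatives}
We have $\norm{\bv\cdot\na\vp}_{L^{3/2}}\le C\norm\bv_{\bH^1}$, and \eqref{transport} gives $\norm{\bv\cdot\na\sigma}_{(H^1)^*}\le C\norm\bv_{\bH^1}\norm\sigma_{H^1}^{1/2}$. Therefore \eqref{weak_phi}, \eqref{weak_sigma} and \eqref{central} imply
\begin{equation}\label{time}
\norm{\pa_t\vp}_{L^2((H^1)^*)}+\norm{\pa_t\sigma}_{L^{4/3}((H^1)^*)}\le C\big(1+\norm{(\theta_\delta+|\theta_\sigma|)\mu}_{L^2(Q)}\big).
\end{equation}
Suppose that the right-hand side is bounded. Then, along a sequence $\delta\to0$, the functions $\vp_\delta,\sigma_\delta,\bv_\delta$ converge weakly or weakly-$*$ in the spaces of Definition \ref{def:weak}. By \cite[Cor.~4]{Simon} and \eqref{interp}, we may also assume
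\begin{equation}\label{strong}
\begin{aligned}
\vp_\delta&\to\vp&&\text{in }C^0([0,T];L^2)\cap L^2(W^{1,3})\text{ and a.e.},\\
\sigma_\delta&\to\sigma&&\text{in }C^0([0,T];(H^1)^*)\cap L^2(L^3),\text{ in }L^2(\Sigma)\text{ and a.e.}
\end{aligned}
\end{equation}
By \eqref{yosida} and \eqref{central}, $\norm{\vp_\delta-J_\delta\vp_\delta}^2\le C\delta$. Thus $J_\delta\vp_\delta\to\vp$ in $L^2(Q)$ and, for a subsequence, almost everywhere. In particular $\vp$ takes values in $\bar I$. Continuous functions of at most linear growth, evaluated at $(\vp_\delta,\sigma_\delta)$ or $(J_\delta\vp_\delta,\sigma_\delta)$, converge in $L^2(Q)$. Hence $\Div\bv=\Gamma_\bv(\vp,\sigma)$.

\subsection{Estimation of the mean values}
\begin{lemma}\label{lem:mean}
Assume {\rm(B2)} or {\rm(B3)}. Along a sequence $\delta\to0$, the values $(\vp_\delta(t))_\Omega$, $t\in[0,T]$, stay in a fixed compact subset of $I$.
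\end{lemma}
\begin{proof}
Under (B2) this follows from \eqref{central}. Under (B3) the right-hand side of \eqref{time} is bounded, so the limit $(\vp,\sigma,\bv)$ above exists and $|\vp|\le1$. Put $z\coloneqq1-\vp\ge0$ and $y\coloneqq\intO z$. We show that $\min_{[0,T]}y>0$. The same argument applies to $1+\vp$, and the lemma then follows from the uniform convergence in \eqref{strong}.

Taking $\zeta=1$ in \eqref{weak_phi} and letting $\delta\to0$, we see that $y$ is absolutely continuous with
\begin{equation}\label{y_eq}
\begin{aligned}
y'&=-\intO G(\vp,\sigma)+\intO z\Gamma_\bv-\intB z\,\bv\cdot\bn\\
&\ge-\intO G(\vp,\sigma)-Cy-C\norm\bv_{\bH^1}\norm z_{L^{4/3}(\pa\Omega)}.
\end{aligned}
\end{equation}

We first consider the source term. Since $\norm\sigma\le C$, the function $|\sigma|$ is bounded by a fixed constant on at least half of $\Omega$. As $G(1,\cdot)$ is continuous and negative, $\intO G(1,\sigma)\le-2c_0$ for some $c_0>0$. For $R\ge1$, the set $\{|\sigma|>R\}$ contributes at most $C/R$ to $\intO|G(\vp,\sigma)-G(1,\sigma)|$. On $[-1,1]\times[-R,R]$ the function $G$ is uniformly continuous. Choosing $R$ large, we thus find $y_0>0$ such that
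\begin{equation}\label{G_sign}
-\intO G(\vp,\sigma)\ge c_0\quad\text{whenever }y\le y_0 .
\end{equation}

Next we consider the boundary term. We may assume $g_\delta\rightharpoonup g$ in $L^2(0,T)$. Integrating \eqref{laplace} over arbitrary time intervals and passing to the limit, we get $\norm{\Delta z}^2\le g\norm{\na z}$ a.e. Hence $\norm z_{H^2}^2\le C(1+g)\norm z_{H^1}$. For $d\le3$ we have the Gagliardo--Nirenberg inequalities
\[
\norm z_{H^1}\le Cy^{2/7}\norm z_{H^2}^{5/7},\qquad\norm z_{W^{1,3/2}}\le Cy^{3/7}\norm z_{H^2}^{4/7}.
\]
The first one yields $\norm z_{H^2}^{9/7}\le C(1+g)y^{2/7}$. The trace theorem in $W^{1,1}$ gives $\intB z^{4/3}\le Cy^{1/3}\norm z_{W^{1,3/2}}$. With the second one, we conclude
\[
\norm z_{L^{4/3}(\pa\Omega)}\le Cy^{4/7}\norm z_{H^2}^{3/7}\le C(1+g)^{1/3}y^{2/3}.
\]
By Young's inequality, the last term in \eqref{y_eq} is at most $c_0+C\norm\bv_{\bH^1}^{3/2}(1+g)^{1/2}y$ in modulus. In view of \eqref{G_sign},
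\[
y'\ge-h_0y\quad\text{a.e. on }\{y\le y_0\},\qquad h_0\coloneqq C\big(1+\norm\bv_{\bH^1}^{3/2}(1+g)^{1/2}\big)\in L^1(0,T).
\]
It follows that $y\ge\min\{y_0,y(0)\}\exp(-\int_0^Th_0)>0$.
\end{proof}

Under (B2) or (B3) we can now use the classical argument of \cite{KNP}. We return to the approximate solutions and choose $\rho>0$ such that $\vp_\Omega\pm\rho$ stay in a compact subset of $I$. Convexity gives
\[
\xi\,(\vp-\vp_\Omega\mp\rho)\ge-\hb_\delta(\vp_\Omega\pm\rho)\ge-C,
\]
that is, $\rho|\xi|\le\xi(\vp-\vp_\Omega)+C$. We test \eqref{mu_delta} with $\vp-\vp_\Omega$ and use Poincar\'e's inequality and \eqref{central}. This yields $\norm\xi_{L^1}\le C(1+\norm{\na\mu})$. Integrating \eqref{mu_delta} gives the same bound for $|\mu_\Omega|$.

Under (B1), $\mu$ is bounded in $L^2(Q)$ by \eqref{central}. Hence, in all three cases,
\begin{equation}\label{mu_bound}
\norm\mu_{L^2(H^1)}+\norm\xi_{L^2(Q)}\le C ,
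\end{equation}
and the right-hand side of \eqref{time} is bounded.

\subsection{Estimation of the pressure}
Choosing $\bw=\mathcal Bp$ in \eqref{weak_v}, we find
\[
\norm p\le C\big(\norm\bv_{\bH^1}+\norm\mu_{L^3}\norm{\na\vp}+\norm{N_\sigma}_{L^3}\norm{\na\sigma}\big).
\]
By \eqref{interp}, $N_\sigma$ is bounded in $L^4(L^3)$. Hence $p$ is bounded in $L^{4/3}(L^2)$.

\section{Passing to the limit}
We complete the proof of Theorem \ref{thm:ex}. In addition to the convergences around \eqref{strong}, we may assume that $\mu_\delta\rightharpoonup\mu$ in $L^2(H^1)$, $\xi_\delta\rightharpoonup\xi$ in $L^2(Q)$ and $p_\delta\rightharpoonup p$ in $L^{4/3}(L^2)$.

\medskip\noindent\underline{\bf Step 1:} Since $|r_\delta|\le\delta$, equation \eqref{mu_delta} gives $\xi=\mu+\Delta\vp-\pi(\vp)+\chi\sigma$. We know that $\xi_\delta\in\beta(J_\delta\vp_\delta)$ and $J_\delta\vp_\delta\to\vp$ strongly in $L^2(Q)$. Maximal monotonicity therefore implies $\xi\in\beta(\vp)$ almost everywhere.

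\medskip\noindent\underline{\bf Step 2:} We multiply the approximate versions of \eqref{weak} by a function in $C_c^\infty(0,T)$ and integrate in time. The coefficients $m,n,\eta,\lambda,\theta_\delta,\theta_\sigma$, evaluated along the sequence, converge boundedly almost everywhere. Their products with a fixed $L^2$-function thus converge strongly in $L^2(Q)$. This settles the diffusion, viscosity and $\theta$-terms. The other source terms converge in $L^2(Q)$.

\medskip\noindent\underline{\bf Step 3:} By \eqref{strong}, the products $\zeta\na\vp_\delta$, $\bw\cdot\na\vp_\delta$ and $N_\sigma(\vp_\delta,\sigma_\delta)\bw$ converge strongly in $L^2(Q)$. They are paired with $\bv_\delta$, $\mu_\delta$ and $\na\sigma_\delta$, which converge weakly. Finally,
\[
\intO(\bv_\delta\cdot\na\sigma_\delta+\sigma_\delta\Div\bv_\delta)\zeta=\intB\sigma_\delta\zeta\,\bv_\delta\cdot\bn-\intO\sigma_\delta\bv_\delta\cdot\na\zeta .
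\]
Here we pass to the limit by the strong convergence of $\sigma_\delta$ in $L^2(\Sigma)$ and $L^2(L^3)$. Thus \eqref{weak} holds. The initial conditions follow from \eqref{strong}, and Theorem \ref{thm:ex} is proved.\qed

\section{Higher order estimates}
We assume (C1) and fix an arbitrary weak solution, on which the constants may depend. Values at a given time refer to the weakly continuous representatives of $\vp$ in $H^1$ and of $\sigma$ in $L^2$. We fix $t_0\in[0,T)$ with $\vp(t_0)\in H^2_N$; almost every time has this property. Unless stated otherwise, Bochner spaces in this section are taken over $(t_0,T)$.

\subsection{Estimation of the phase field}
The combination $\omega\coloneqq-\Delta\vp-\chi\sigma=\mu-\psi'(\vp)$ turns out to be more regular than is known for its two summands.

\begin{lemma}\label{lem:phi}
We have $\vp\in L^\infty(H^2_N)\cap H^1(L^2)$ and $\omega,\mu\in L^\infty(L^2)\cap L^2(H^2_N)$.
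\end{lemma}
\begin{proof}
Since $\psi''$ is bounded from below, the computation leading to \eqref{laplace} shows that $\vp\in L^4(H^2)$. For $z\in H^2_N$ we define
\[
L(t)z\coloneqq m\psi''(\vp)\Delta z+(m\psi'''(\vp)\na\vp-\bv)\cdot\na z .
\]
By \eqref{interp}, $\norm\vp_{L^\infty}^2+\norm{\na\vp}_{\mathbf L^3}^2\le C\norm\vp_{H^2}$. Hence (C1) gives
\[
\norm{Lz}\le h_1\norm{\Delta z},\qquad h_1\coloneqq C\big(1+\norm\vp_{H^2}^2+\norm\bv_{\bH^1}\big)\in L^2(0,T).
\]
Let $f_0\coloneqq\Gamma_\vp-\vp\Gamma_\bv\in L^2(Q)$. Since $\psi'(\vp)\in H^2_N$ for a.e.\ $t$, the function $z=\vp$ solves the linear problem
\begin{equation}\label{linear}
\langle\pa_tz,\zeta\rangle+m\intO(\Delta z+\chi\sigma)\Delta\zeta=\intO(Lz+f_0)\zeta\quad\forall\zeta\in H^2_N,\qquad z(t_0)=\vp(t_0).
\end{equation}
This problem has at most one solution in $L^2(H^2_N)\cap H^1((H^1)^*)$. Indeed, the difference $e$ of two solutions satisfies $\frac12\ddt\norm e^2+m\norm{\Delta e}^2\le h_1\norm{\Delta e}\norm e$.

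It remains to construct a regular solution of \eqref{linear}. Let $P_k$ be the $L^2$-projection onto the span of the first $k$ Neumann eigenfunctions, and let $z_k$ be the Galerkin solution with $z_k(t_0)=P_k\vp(t_0)$. With $\omega_k\coloneqq-\Delta z_k-\chi P_k\sigma$ we have $\pa_tz_k=m\Delta\omega_k+P_k(Lz_k+f_0)$. Therefore
\[
\frac12\ddt\norm{\omega_k}^2+m\norm{\Delta\omega_k}^2=-\intO(Lz_k+f_0)\Delta\omega_k-\chi\langle\pa_t\sigma,\omega_k\rangle .
\]
We use $\norm{\Delta z_k}\le\norm{\omega_k}+C$ and $\norm{\na\omega_k}^2\le\norm{\omega_k}\norm{\Delta\omega_k}$. Young's inequality then gives
\[
\ddt\norm{\omega_k}^2+m\norm{\Delta\omega_k}^2\le C\big(h_1^2+\norm{f_0}^2+\norm{\pa_t\sigma}_{(H^1)^*}^{4/3}\big)\big(1+\norm{\omega_k}^2\big).
\]
The first bracket is integrable and $\norm{\omega_k(t_0)}\le C$. Hence $\omega_k$ is bounded in $L^\infty(L^2)\cap L^2(H^2_N)$, and $z_k$ is bounded in $H^1(L^2)\cap L^\infty(H^2_N)$. A weak limit of $z_k$ solves \eqref{linear} and so equals $\vp$. The assertion for $\mu$ follows since $\psi'(\vp)\in L^\infty(H^2_N)$.
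\end{proof}

In particular $\vp$ is bounded and $\omega,\mu\in L^2(L^\infty)$. Since $n$ is constant, \eqref{weak_sigma} becomes
\begin{equation}\label{sigma_eq}
\langle\pa_t\sigma,\zeta\rangle+n\intO\na\sigma\cdot\na\zeta+b\intB(\sigma-\sigma_\infty)\zeta=\intO(f-\bv\cdot\na\sigma)\zeta,
\end{equation}
where $f\coloneqq n\chi(\omega+\chi\sigma)-\Gamma_\sigma-\sigma\Gamma_\bv$ satisfies
\begin{equation}\label{f_bound}
|f|\le h_2(t)(1+|\sigma|)\quad\text{with some }h_2\in L^2(t_0,T).
\end{equation}

\subsection{Estimation of the boundary flux}
\begin{lemma}\label{lem:flux}
There is a constant $C$ such that, for a.e.\ $t>t_0$, all $g\in L^{4/3}(\pa\Omega)$ and all $c>0$,
\begin{align}
\norm\bv_{\bH^1}&\le C\big(1+\norm\sigma_{L^4(\pa\Omega)}^2\big),\label{v_bound}\\
-\intB g\,\bv\cdot\bn&\le C\norm g_{L^{4/3}(\pa\Omega)}\big(1+\norm{N(\vp,\sigma)-cg}_{L^{4/3}(\pa\Omega)}\big).\label{flux}
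\end{align}
\end{lemma}
\begin{proof}
We have $\bF=(\psi'(\vp)-\Delta\vp)\na\vp+\na N(\vp,\sigma)$, and hence
\begin{equation}\label{traction}
a_\vp(\bv,\bw)=\intO(\psi'(\vp)-\Delta\vp)\na\vp\cdot\bw+\intB N\,\bw\cdot\bn\qquad\forall\bw\in\bV .
\end{equation}
By Lemma \ref{lem:phi}, the first integral is bounded by $C\norm\bw_{\bH^1}$. Let $\bv_g\in\bV$ solve $a_\vp(\bv_g,\bw)=\intB g\,\bw\cdot\bn$ for all $\bw\in\bV$. We subtract $c$ times this equation from \eqref{traction} and choose $\bw=\bv-c\bv_g-\mathcal B\Gamma_\bv$. This gives
\[
\norm{\bv-c\bv_g}_{\bH^1}\le C\big(1+\norm{N-cg}_{L^{4/3}(\pa\Omega)}\big).
\]
For $g=0$ we obtain \eqref{v_bound}. Since $\intB g\,\bv_g\cdot\bn=a_\vp(\bv_g,\bv_g)\ge0$, the left-hand side of \eqref{flux} is at most $-\intB g\,(\bv-c\bv_g)\cdot\bn$, and \eqref{flux} follows.
\end{proof}

\subsection{Estimation of the nutrient}
\begin{lemma}\label{lem:Lq}
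Let $4<q<\infty$ and $M>0$. There is $\tau_M>0$ with the following property. If $t_1\in[t_0,T)$, $\norm{\sigma(t_1)}_{L^q}\le M$ and $t_2\coloneqq\min\{t_1+\tau_M,T\}$, then
\[
\sigma\in L^\infty(t_1,t_2;L^q)\cap L^8(t_1,t_2;L^4(\pa\Omega)),\qquad\bv\in L^4(t_1,t_2;\bH^1).
\]
\end{lemma}
\begin{proof}
Let $\alpha\coloneqq q/2$ and $k\ge1$. No constant below depends on $k$ or $t_1$. We define
\[
F_k(\rho)\coloneqq\begin{cases}\rho^\alpha,&1\le\rho\le k,\\ k^\alpha+\alpha k^{\alpha-1}(\rho-k),&\rho\ge k,\end{cases}\qquad H_k(r)\coloneqq F_k(1+r^2).
\]
Each $H_k'$ is Lipschitz continuous, and $H_k(r)\uparrow(1+r^2)^\alpha$ as $k\to\infty$. From $\rho F_k'(\rho)\le\alpha F_k(\rho)$ and $H_k''(r)\ge2F_k'(1+r^2)$ we get
\begin{equation}\label{Hk1}
(1+|r|)|H_k'(r)|\le CH_k(r),\qquad|H_k'|^2\le qH_kH_k''.
\end{equation}
Put $c_k\coloneqq(\alpha k^{\alpha-1})^{-1}$. The function $\rho-c_kF_k(\rho)$ is constant for $\rho\ge k$, and
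\[
0\le\rho-c_kF_k(\rho)\le\min\{\rho,k\}\le F_k(\rho)^{1/\alpha}.
\]
Since $\vp$ is bounded, $w\coloneqq H_k(\sigma)^{1/2}\ge1$ therefore satisfies
\begin{equation}\label{Hk2}
\big|N(\vp,\sigma)-\tfrac{c_k}2H_k(\sigma)\big|\le C\big(w^{4/q}+|\sigma|\big).
\end{equation}

Let $y\coloneqq\intO H_k(\sigma)=\norm w^2\ge|\Omega|$. We take $\zeta=H_k'(\sigma)$ in \eqref{sigma_eq}, which Lemma \ref{lem:chain} justifies. The product $(\sigma_\infty-\sigma)H_k'(\sigma)$ is non-positive where $|\sigma|\ge\norm{\sigma_\infty}_{L^\infty(\Sigma)}$, and it is bounded elsewhere. With \eqref{conv_bdry}, \eqref{f_bound} and \eqref{Hk1} we find, for some $c>0$,
\[
y'+c\norm w_{H^1}^2\le C(1+h_2)y-\intB H_k(\sigma)\,\bv\cdot\bn .
\]
By \eqref{interp},
\begin{gather*}
\norm{w^2}_{L^{4/3}(\pa\Omega)}\le\norm w_{L^2(\pa\Omega)}\norm w_{L^4(\pa\Omega)}\le C\norm w^{1/2}\norm w_{H^1}^{3/2},\\
\norm{w^{4/q}}_{L^{4/3}(\pa\Omega)}\le C\norm w_{L^2(\pa\Omega)}^{4/q}\le C\norm w^{2/q}\norm w_{H^1}^{2/q}.
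\end{gather*}
Thus \eqref{flux} with $g=H_k(\sigma)$ and \eqref{Hk2} yield
\[
-\intB H_k(\sigma)\,\bv\cdot\bn\le C\norm w^{1/2}\norm w_{H^1}^{3/2}\Big(1+\norm\sigma_{H^1}^{1/2}+\norm w^{2/q}\norm w_{H^1}^{2/q}\Big).
\]
As $\frac32+\frac2q<2$, Young's inequality leads to
\[
y'+\frac c2\norm w_{H^1}^2\le C\big(1+h_2+\norm\sigma_{H^1}^2\big)\,y^{\frac{q+4}{q-4}} .
\]
The bracket is a fixed function in $L^1(t_0,T)$, and $y(t_1)\le C(M)$. We choose $\tau_M$ so that the integral of the bracket over every interval of length $\tau_M$ is sufficiently small. Then
\[
\sup_{[t_1,t_2]}y+\int_{t_1}^{t_2}\norm w_{H^1}^2\le C(M),
\]
and \eqref{interp} gives $\int_{t_1}^{t_2}\norm w_{L^2(\pa\Omega)}^4\le C(M)$. By monotone convergence, $\sigma$ belongs to $L^\infty(t_1,t_2;L^q)$ and to $L^{2q}(t_1,t_2;L^q(\pa\Omega))$. The assertion for $\bv$ follows from \eqref{v_bound}.
\end{proof}

This estimate is local in time. It can be iterated because the maximum principle gives a bound which does not involve $\bv$.

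\begin{lemma}\label{lem:max}
If $t_1\in[t_0,T)$ and $\sigma(t_1)\in L^\infty$, then $\sigma\in L^\infty(\Omega\times(t_1,T))$.
\end{lemma}
\begin{proof}
Let $K\in H^1(t_1,T)$ solve $K'=h_2(1+K)$ with $K(t_1)=\norm{\sigma(t_1)}_{L^\infty}+\norm{\sigma_\infty}_{L^\infty(\Sigma)}$. We apply Lemma \ref{lem:Lq} with $q=6$ and $M=|\Omega|^{1/6}K(T)$. Then $\bv\in L^4(t_1,t_2;\bH^1)$, and \eqref{transport} shows that $\pa_t\sigma\in L^2(t_1,t_2;(H^1)^*)$.

We test \eqref{sigma_eq} with $z\coloneqq(\sigma-K)_+$. The boundary term is non-negative, and $f-K'\le h_2z$ on $\{z>0\}$. Hence
\begin{align*}
\frac12\ddt\norm z^2+n\norm{\na z}^2&\le h_2\norm z^2+\norm\bv_{\mathbf L^6}\norm z_{L^3}\norm{\na z}\\
&\le n\norm{\na z}^2+C\big(1+h_2+\norm\bv_{\bH^1}^4\big)\norm z^2 .
\end{align*}
Thus $z=0$ on $[t_1,t_2]$. The same argument for $-\sigma$ shows that $|\sigma(t)|\le K(t)$ for all $t\in[t_1,t_2]$. In particular $\norm{\sigma(t_2)}_{L^6}\le M$. We can therefore restart at $t_2$ with the same $K$ and $\tau_M$, and we reach $T$ after finitely many steps.
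\end{proof}

The next lemma supplies starting times. It is an analogue of the $L^1(L^\infty)$-estimate for the Navier--Stokes equations in \cite{FGT}.

\begin{lemma}\label{lem:L1}
We have $\sigma\in L^1(t_0,T;L^\infty)$.
\end{lemma}
\begin{proof}
Let $S(t)$ be the semigroup associated with the form $n\intO\na u\cdot\na\zeta+b\intB u\zeta$ on $H^1$. It is symmetric and contractive on $L^\infty$. Since $H^1\hookrightarrow L^6$, we have $\norm{S(t)}_{L^1\to L^\infty}\le Ct^{-3/2}$ for $0<t\le T$, see \cite[Sec.~2.4]{Davies}. Let
\[
\mathcal K(s,g)\coloneqq\inf\{\norm{g_0}_{L^1}+s\norm{g_1}_{L^\infty}:g=g_0+g_1\}.
\]
Then $\norm{S(t)g}_{L^\infty}\le Ct^{-3/2}\mathcal K(t^{3/2},g)$. The Lorentz space $L^{3/2,1}$ equals $(L^1,L^\infty)_{1/3,1}$, so
\begin{equation}\label{lorentz}
\int_0^T\norm{S(t)g}_{L^\infty}\,\mathrm dt\le C\int_0^\infty s^{-1/3}\mathcal K(s,g)\,\frac{\mathrm ds}s\le C\norm g_{L^{3/2,1}} .
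\end{equation}
The embedding $H^1\hookrightarrow L^{6,2}$ and H\"older's inequality in Lorentz spaces, see \cite{Tartar}, give $\norm{\bv\cdot\na\sigma}_{L^{3/2,1}}\le C\norm\bv_{\bH^1}\norm{\na\sigma}$. Since also $L^2\hookrightarrow L^{3/2,1}$, we have $f-\bv\cdot\na\sigma\in L^1(L^{3/2,1})$.

Let $\sigma_b$ solve \eqref{sigma_eq} with zero right-hand side and $\sigma_b(t_0)=0$. The maximum principle gives $|\sigma_b|\le\norm{\sigma_\infty}_{L^\infty(\Sigma)}$. By \eqref{lorentz} and Fubini's theorem, the function
\[
\sigma_b(t)+S(t-t_0)\sigma(t_0)+\int_{t_0}^tS(t-s)(f-\bv\cdot\na\sigma)(s)\,\mathrm ds
\]
belongs to $L^1(L^\infty)$. Testing \eqref{sigma_eq} with the eigenfunctions of the above form, which are bounded, shows that it coincides with $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}\,{\rm(i)}]
Given $\tau>0$, we choose $t_0<\tau$ with $\vp(t_0)\in H^2_N$. By Lemma \ref{lem:L1} there is $t_1\in(t_0,\tau)$ with $\sigma(t_1)\in L^\infty$. The assertion follows from Lemmas \ref{lem:phi} and \ref{lem:max} and from \eqref{v_bound}. If $\vp_0\in H^2_N$ and $\sigma_0\in L^\infty$, we take $t_0=t_1=0$.
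\end{proof}

\section{Uniqueness}
We prove Theorem \ref{thm:reg}\,(ii), where we may assume $q<\infty$. Let $(\vp_i,\sigma_i,\mu_i,\bv_i,p_i)$, $i=1,2$, be weak solutions with the same data. We apply Lemma \ref{lem:phi} with $t_0=0$, Lemma \ref{lem:Lq} near $t=0$, and part (i) afterwards. On the whole interval $(0,T)$ this gives $\vp_i\in L^\infty(H^2)$, $\sigma_i\in L^\infty(L^4)$ and
\[
\ell\coloneqq1+\sum_{i=1,2}\big(\norm{\bv_i}_{\bH^1}+\norm{\sigma_i}_{L^4(\pa\Omega)}+\norm{\mu_i}_{L^4}\big)\in L^4(0,T).
\]
For $\mu_i$ we used that $L^\infty(L^2)\cap L^2(L^\infty)\subset L^4(Q)$. Moreover, $\Delta\vp_i=-\omega_i-\chi\sigma_i\in L^2(H^1)$.

We denote the differences by $\vp,\sigma,\mu,\bv,p$ and set
\begin{gather*}
Y\coloneqq\norm\vp_{H^1}^2+\norm\sigma^2,\qquad Z\coloneqq\norm{\na\Delta\vp}^2+\norm{\na\sigma}^2,\\
X\coloneqq\norm\vp_{H^2}+\norm\sigma_{L^4}+\ell\big(\norm\vp_{H^1}+\norm\vp_{L^\infty}+\norm\sigma_{L^3}+\norm\sigma_{L^2(\pa\Omega)}\big).
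\end{gather*}
We use \eqref{interp}, the inequality $\norm{\Delta\vp}^2\le\norm{\na\vp}\norm{\na\Delta\vp}$ and the compact embedding $H^1\hookrightarrow L^4$. They imply, for every $\kappa>0$,
\begin{equation}\label{X}
X^2+XZ^{1/2}\le\kappa Z+C_\kappa\ell^4Y .
\end{equation}

\medskip\noindent\underline{\bf Step 1:} We estimate the velocity. By (C2), $\norm{\Div\bv}\le C(\norm\vp_{L^4}+\norm\sigma_{L^4})\le CX$. Furthermore,
\begin{gather*}
\norm{(\eta(\vp_1)-\eta(\vp_2))D\bv_2}\le C\ell\norm\vp_{L^\infty},\\
\norm{(\psi'(\vp_1)-\Delta\vp_1)\na\vp_1-(\psi'(\vp_2)-\Delta\vp_2)\na\vp_2}_{\mathbf L^{6/5}}\le C\norm\vp_{H^2},\\
\norm{N(\vp_1,\sigma_1)-N(\vp_2,\sigma_2)}_{L^{4/3}(\pa\Omega)}\le C\ell\big(\norm\vp_{L^\infty}+\norm\sigma_{L^2(\pa\Omega)}\big).
\end{gather*}
We subtract the two equations \eqref{traction} and choose $\bw=\bv-\mathcal B(\Div\bv)$. This yields $\norm\bv_{\bH^1}\le CX$.

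\medskip\noindent\underline{\bf Step 2:} Let $f_\vp$ and $f_\sigma$ be the differences of the terms $\Gamma_\vp-\vp_i\Gamma_\bv$ and $\Gamma_\sigma+\sigma_i\Gamma_\bv$, respectively. By (C2),
\[
|f_\vp|+|f_\sigma|\le C|\mu|+C(1+|\sigma_1|+|\sigma_2|)(1+|\sigma_2|+|\mu_2|)(|\vp|+|\sigma|).
\]
The product of the first two brackets has $L^2$-norm at most $C\ell$, and $\norm\mu\le CX$. Therefore $\norm{f_\vp}_{L^{6/5}}+\norm{f_\sigma}_{L^{6/5}}\le CX$.

\medskip\noindent\underline{\bf Step 3:} We test the difference of the equations \eqref{weak_phi} with $\zeta=\vp-\Delta\vp$, for which $\norm\zeta_{H^1}\le Z^{1/2}+CX$. We have
\begin{gather*}
\norm{\bv\cdot\na\vp_2+\bv_1\cdot\na\vp}_{L^{3/2}}\le CX,\\
\norm{\na(\mu+\Delta\vp+\chi\sigma)}=\norm{\na(\psi'(\vp_1)-\psi'(\vp_2))}\le C\norm\vp_{H^1}.
\end{gather*}
Hence
\begin{equation}\label{diff_phi}
\frac12\ddt\norm\vp_{H^1}^2+\frac m2\norm{\na\Delta\vp}^2\le\frac{m\chi^2}2\norm{\na\sigma}^2+C(X^2+XZ^{1/2}).
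\end{equation}

\medskip\noindent\underline{\bf Step 4:} Since $\bv_i\in L^4(\bH^1)$, \eqref{transport} gives $\pa_t\sigma\in L^2((H^1)^*)$. We may thus test the difference of the equations \eqref{weak_sigma} with $\sigma$. H\"older's inequality and the first line of \eqref{transport} give
\begin{gather*}
\Big|\intO\sigma\,\bv_1\cdot\na\sigma\Big|\le C\ell\norm\sigma_{L^3}\norm{\na\sigma},\\
\Big|\intO\sigma\,\bv\cdot\na\sigma_2\Big|\le C\norm\bv_{\bH^1}\big(\norm\sigma_{H^1}+\ell\norm\sigma_{L^2(\pa\Omega)}\big).
\end{gather*}
Consequently,
\begin{equation}\label{diff_sigma}
\frac12\ddt\norm\sigma^2+n\norm{\na\sigma}^2\le C(X^2+XZ^{1/2}).
\end{equation}
We multiply \eqref{diff_phi} by $n/(1+m\chi^2)$, add \eqref{diff_sigma} and use \eqref{X} with small $\kappa$. Gronwall's inequality gives
\[
Y(t)\le CY(0)\exp\Big(C\int_0^T\ell^4\Big)=0 .
\]
Thus $\vp=\sigma=0$, and then $\mu=0$ and $\bv=\mathbf 0$. Finally, $p=0$ follows from \eqref{weak_v} with $\bw=\mathcal Bp$. This completes the proof of Theorem \ref{thm:reg}.\qed

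\begin{proof}[Proof of Corollary \ref{cor}]
Take $\chi=b=0$, $\sigma_\infty=0$, $m=n=1$, $\Gamma_\bv=0$, $\Gamma_\vp=\sigma$ and $\Gamma_\sigma=-\mu$. Assumptions \ref{ass}, (C1) and (C2) hold for constant initial data. The spatially constant functions
\[
\vp=\coth\frac{T-t}{\sqrt2},\qquad\sigma=\frac{\vp^2-1}{\sqrt2},\qquad\mu=\vp^3-\vp,\qquad\bv=\mathbf 0,\qquad p=0
\]
solve \eqref{model} and satisfy the boundary conditions for $t<T$. By Theorem \ref{thm:reg}\,(ii), any weak solution with the same initial data agrees with them on $(0,T')$ for every $T'<T$. This is incompatible with $\vp\in L^\infty(0,T;H^1)$.
\end{proof}

\end{document}
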